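\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\mo}{\mathsf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

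\title{Parametric and generic polynomials over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\`ebes, K\"onig, Legrand and Neftin proved that the genericity of a polynomial $P(T,Y)\in k[T][Y]$ can be tested on the Galois extensions of the two fields $k(U)$ and $\overline k((V))(U)$. We show that, for a number field $k$, the finite extensions of $k$ suffice. In fact $k$ itself suffices if the Galois group $G$ of $P$ is solvable, or if $k$ contains a certain number field depending only on $G$. The only possible exceptions come from Weierstrass equations of elliptic curves. This classifies the one parameter $\Qq$-parametric polynomials with solvable group. Over an arbitrary field of characteristic zero, we show that one test field is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and $G$ a non-trivial finite group. The simplest possible description of all Galois extensions of $k$ of group $G$ is by one polynomial depending on one parameter.

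\begin{definition}
Let $P(T,Y)\in k[T][Y]$ be monic and separable, with splitting field $F$ and Galois group $G$ over $k(T)$.

\noindent (1) For a field $L\supseteq k$, we call $P$ \emph{$L$-parametric} if each Galois extension of $L$ of group $G$ is the splitting field of $P(t,Y)$ for some $t\in L$. We call $P$ \emph{generic} if this holds for all $L$.

\noindent (2) We call $P$ \emph{regular} if $F\cap\overline k=k$. We call $P$ \emph{elliptic} if, up to a M\"obius transformation on $T$, we have $F=k(T,\sqrt{Q(T)})$ with $Q\in k[T]$ separable of degree $3$.
\end{definition}

The main result of D\`ebes, K\"onig, Legrand and Neftin \cite[Theorem 1.2]{DKLN} is that $P$ is generic as soon as it is both $k(U)$-parametric and $\overline k((V))(U)$-parametric. They deduce the list of all one parameter generic polynomials, and ask whether the list of $k$-parametric polynomials is the same when $k$ is a number field. Under the Birch and Swinnerton-Dyer conjecture, they find elliptic polynomials which are $k$-parametric but not generic \cite[Theorem 1.5]{DKLN}.

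The following was known about this question.

\noindent - K\"onig and Legrand \cite{KL18} exclude many groups with a suitable normal subgroup, by applying Faltings' theorem to a quotient cover.

\noindent - K\"onig, Legrand and Neftin \cite{KLN19} give a local obstruction. It applies to groups with a non-cyclic abelian subgroup, provided enough Grunwald problems can be solved. This covers $A_n$ for $n\geq4$ and, by Demeio's theorem \cite{Dem26}, the solvable groups with such a subgroup. For some other groups there is no such local obstruction \cite{KN}.

\noindent - Barcau and \c{T}urca\c{s} \cite{BT26} recently settled the case where $G=\Zz/2\Zz$ and $F$ has genus at least $2$, in a quantitative form.

\noindent - The results of \cite{Deb18} and \cite{KL21} for general groups over $k$ are conditional, on a diophantine working hypothesis and on the abc and Malle conjectures respectively.

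Our first result is unconditional and covers every finite group.

\begin{theorem}\label{thm:main}
For every finite group $G$, there is a number field $k_G$ with the following property. Let $k$ be a number field and $P\in k[T][Y]$ a non-elliptic polynomial of group $G$. Assume one of these conditions holds:

{\rm(a)} $k$ contains $k_G$,

{\rm(b)} $G$ is solvable,

{\rm(c)} $P$ is regular and $G$ has a non-trivial solvable normal subgroup.

\noindent Then $P$ is $k$-parametric if and only if it is generic.
\end{theorem}

Thus a group which is neither cyclic nor dihedral of twice odd order has no one parameter parametric polynomial over any number field containing $k_G$. Over $\Qq$, the elliptic exception disappears.

\begin{corollary}\label{cor:Q}
Let $P\in\Qq[T][Y]$ have non-trivial group $G$, and assume {\rm(b)} or {\rm(c)}. Then $P$ is $\Qq$-parametric if and only if, up to a M\"obius transformation on $T$, it has the same splitting field as $Y^2-T$, $\,Y^3-TY^2+(T-3)Y+1$, or $Y^3+TY+T$.
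\end{corollary}

If we allow a finite base change, there is no hypothesis and no exception.

\begin{theorem}\label{thm:finite}
Let $k$ be a number field. A polynomial $P\in k[T][Y]$ is generic if and only if it is $L$-parametric for every finite extension $L/k$.
\end{theorem}

Finally, over general fields, one test field is enough. Recall that $k$ is \emph{ample} if each smooth $k$-curve with a $k$-point has infinitely many.

\begin{theorem}\label{thm:fields}
Let $k$ be a field of characteristic zero and $P\in k[T][Y]$ of group $G$.

\noindent {\rm(1)} Assume $k$ is ample or contains $k_G$. If $k$ has a finite extension of even degree, then $P$ is $k(U)$-parametric if and only if it is generic. Otherwise, $P$ is $k(U)$-parametric if and only if it is regular and $F$ has genus $0$.

\noindent {\rm(2)} For any $k$, the polynomial $P$ is generic if and only if it is $k((V))(U)$-parametric.

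\noindent {\rm(3)} If $k$ is algebraically closed, $P$ is generic if and only if it is $k(U,V)$-parametric.
\end{theorem}

We do not prove Theorem \ref{thm:main} with $k_G=\Qq$ for all $G$. That statement would have consequences for the inverse Galois problem which, as far as we know, are open (see \S\ref{sec:kG}).

The proofs depend on the normal subgroups of $G$. If $G$ has a non-trivial abelian normal subgroup, we twist one specialization by classes with prescribed power residue symbols (\S\ref{sec:rad}). If not, we construct extensions whose inertia groups lie in a small set of cyclic subgroups. A parameter $t$ giving such an extension is an integral point on an orbifold. The classification of finite simple groups lets us make this orbifold hyperbolic, and the theorem of Darmon and Granville then applies (\S\ref{sec:ss}).

\section{Preliminaries}

\subsection{Specializations}\label{ssec:spec}

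We write $\Gamma_L$ for the absolute Galois group of $L$. A \emph{$G$-cover} over $k$ is a map $C\to B=C/G$, where $C$ is a smooth projective geometrically connected curve with a faithful right action of $G$. Let $x\in C(\overline L)$ have trivial stabilizer and lie over $b\in B(L)$. The rule $\gamma(x)=x\,\varphi_x(\gamma)$ defines a homomorphism $\varphi_x:\Gamma_L\to G$, called a \emph{specialization} of $C$ at $b$.

Throughout, $X\to\Pp^1$ is the map of curves attached to $F/k(T)$. If $P$ is regular, it is a $G$-cover, and $g$ denotes the genus of $X$.

\begin{lemma}\label{lem:basic}
Assume $P$ is $L$-parametric.

\noindent {\rm(1)} For every epimorphism $\varphi:\Gamma_L\to G$, there is $\alpha\in\Aut(G)$ such that $\alpha\circ\varphi$ is a specialization of $X$.

\noindent {\rm(2)} If $L$ has two linearly disjoint Galois extensions of group $G$, then $P$ is regular.
\end{lemma}

\begin{proof}
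Suppose the splitting field $E$ of $P(t,Y)$ has degree $|G|$. The fibre of $X$ at $t$ has degree $|G|$ and its residue fields contain $E$, so it is $\operatorname{Spec}E$. This gives (1). It also shows that $X_L$ is connected. So $(F\cap\overline k)\otimes_kL$ is a field contained in $E$, which gives (2).
\end{proof}

\subsection{Local behaviour}

For a discrete valuation $v$ of $L$, let $\Gamma_v\supseteq\Gamma_v^0$ be a decomposition group and its inertia group. We call $v$ \emph{good} for a $G$-cover $C\to B$ if $|G|$ is a unit at $v$ and $C$ has a smooth projective model at $v$ with $G$-action, in which the locus of points with non-trivial stabilizer is finite \'etale. Valuations trivial on $k$ are good. So are almost all primes of a number field.

\begin{lemma}\label{lem:local}
Let $\varphi=\varphi_x$ be a specialization of $C$ at $b$, and let $v$ be good.

\noindent {\rm(1)} If $\varphi(\Gamma_v^0)\neq1$, there is $y\in C(\overline k)$, fixed by $\varphi(\Gamma_v^0)$, with $\gamma(y)=y\,\varphi(\gamma)$ for all $\gamma\in\Gamma_v$. In particular, if $\Gamma_v$ fixes $y$, then $\varphi(\Gamma_v)$ lies in the stabilizer of $y$, and so is cyclic.

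\noindent {\rm(2)} Let $L=k$ be a number field and $B=\Pp^1$. For almost all $v$ {\rm(}independently of $b${\rm)}, the group $\varphi(\Gamma_v^0)$ is trivial unless $b$ meets a branch point at $v$. If $b$ meets a branch point with inertia group $I$, with multiplicity $m$, then $\varphi(\Gamma_v^0)$ is conjugate to $I^m=\{h^m:h\in I\}$.
\end{lemma}

\begin{proof}
Part (2) is \cite[Proposition 4.2]{Bec91}, and (1) is a form of \cite[Theorem 4.1]{KLN19}. To prove (1), note that the reduction of $x$ is fixed by $\varphi(\Gamma_v^0)$. It is therefore the reduction of a unique ramification point $y$. The ramification points $\gamma(y)$ and $y\varphi(\gamma)$ have the same reduction, so they are equal. Finally, $\Gamma_v^0$ fixes $y$.
\end{proof}

\subsection{Genus zero}

By \cite[\S3.1 and Corollary 3.6]{DKLN}, the polynomial $P$ is generic if and only if

\smallskip
\noindent (Gen) \emph{$P$ is regular, $g=0$, $G$ contains no Klein four-group, and the branch points of even ramification index are $k$-rational.}
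\smallskip

\noindent If only the last condition fails, there are exactly two such branch points, and they are conjugate over $k$.

\begin{proposition}\label{prop:zero}
Let $P$ be regular and not generic, with $g=0$. Assume that $L=k$ is a number field, or that $L=k(U)$ and $k$ has a finite extension of even degree. Then $P$ is not $L$-parametric.
\end{proposition}

\begin{proof}
The group $G$ acts linearly on the anticanonical plane $\Pp^2\supset X$, and $\Pp^2/G$ is $k$-rational by \cite[Theorem 1.3]{Tre14}. By Hilbert 90, all twists of this plane are planes. Hence every homomorphism $\Gamma_v\to G$ is given by the fibres over a non-empty $v$-adically open set of points of $\Pp^2/G$. Now use weak approximation and Hilbert irreducibility, as in \cite[\S5]{Sal82}. Any homomorphisms $\Gamma_v\to G$, given at finitely many $v$, are then the restrictions, up to conjugacy, of one epimorphism $\varphi:\Gamma_L\to G$.

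Suppose $G$ contains no Klein four-group. Choose a good $v$ such that $\Gamma_v$ swaps the two branch points of even index, and take $\varphi(\Gamma_v^0)$ of order $2$. If $\alpha\circ\varphi$ were a specialization, the point $y$ of Lemma \ref{lem:local}(1) would lie over a branch point of even index fixed by $\Gamma_v$. So $P$ is not $L$-parametric.

Suppose now that $\langle\tau,\tau'\rangle\subseteq G$ is a Klein four-group. Choose good valuations $v_1\neq v_2$ such that $\Gamma_{v_1}$ and $\Gamma_{v_2}$ induce the same group of permutations of the ramification points, and the residue field of $v_2$ has a quadratic extension. For a number field, take two completely split primes. For $k(U)$, take two closed points with the same residue field $k'$, where $k'/k$ is finite and $k'$ has a quadratic extension. Prescribe
\[
\varphi(\Gamma_{v_1})=\varphi(\Gamma_{v_1}^0)=\langle\tau\rangle,\qquad \varphi(\Gamma_{v_2}^0)=\langle\tau\rangle,\qquad \varphi(\Gamma_{v_2})=\langle\tau,\tau'\rangle .
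\]
Assume $\alpha\circ\varphi$ is a specialization. By Lemma \ref{lem:local}(1), $\Gamma_{v_1}$ fixes one, hence both, of the two fixed points of $\alpha(\tau)$. Then $\Gamma_{v_2}$ fixes them too, and the same lemma makes $\varphi(\Gamma_{v_2})$ cyclic. This is a contradiction.
\end{proof}

\section{Groups with a solvable normal subgroup}\label{sec:rad}

In this section, $k$ is a number field.

\subsection{Main results}

\begin{theorem}\label{thm:rad}
Assume $P$ is regular and not elliptic, $g\geq1$, and $G$ has a non-trivial solvable normal subgroup. Then $P$ is not $k$-parametric.
\end{theorem}

\begin{theorem}\label{thm:ell}
If $P$ is elliptic, there is a finite extension $L/k$ such that $P$ is not $L$-parametric. If $k=\Qq$, one can take $L=\Qq$.
\end{theorem}

\subsection{Covers of prime degree}\label{ssec:prime}

Let $\ell$ be a prime and $M$ a finite $\Ff_\ell[\Gamma_k]$-module. Set $M'=\Hom(\mu_\ell,M)$. Let $K/k$ be a finite Galois extension, of group $\Delta$, which contains $\mu_\ell$ and splits $M$. Then $H^1(K,M)=K^\times\otimes M'$. Write $[\pi,\rho]\in H^1(k,M)$ for the corestriction of $\pi\otimes\rho$. We have
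\begin{equation}\label{eq:cor}
\operatorname{res}_K[\pi,\rho]=\sum_{\sigma\in\Delta}\sigma\pi\otimes\sigma\rho .
\end{equation}

Let $A$ be a $\Gamma_k$-module of order $\ell$. We define $A$-covers $C\to B$ as in \S\ref{ssec:spec}, with $A$ acting as a group scheme. Let $\SP(C)\subseteq H^1(k,A)$ be the set of classes $[C_b]$ of the fibres at the non-branch points $b\in B(k)$.

\begin{proposition}\label{prop:prime}
Given finitely many $A$-covers $C_j\to B_j$, with each $C_j$ of genus at least $2$, infinitely many classes in $H^1(k,A)$ lie in no $\SP(C_j)$.
\end{proposition}

For $\ell=2$, this follows from \cite{BT26}. As in that paper, and in the spirit of \cite{HB93}, we label ramified primes by branch points and use the resulting residue conditions. We need no density statement, so a probabilistic construction replaces the character sums.

Call an $A$-cover \emph{hyperbolic} if its branch locus $D\subset B(\overline k)$ has $r$ points with $r(1-1/\ell)>2$. This means $r\geq5$ if $\ell=2$, $r\geq4$ if $\ell=3$, and $r\geq3$ if $\ell\geq5$. Call a $\Gamma_k$-stable set $\Sigma\subset D$ \emph{small} if $|\Sigma|=1$ or $|\Sigma|=\ell=2$.

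Let $C\to B$ be hyperbolic, with a non-branch point $b_0\in B(k)$. Let $M$ be the largest abelian quotient of exponent $\ell$ of the geometric fundamental group of $B\setminus D$. Let $\widetilde B\to B$ be the corresponding cover, with the $k$-structure for which the fibre at $b_0$ is the trivial $M$-torsor. Denote the class of its fibre at $b$ by $z_b\in H^1(k,M)$. The cover $C$ gives a surjection $p:M\to A$ with $p(z_b)=[C_b]-[C_{b_0}]$, and $p$ is injective on each inertia group. By Lemma \ref{lem:local}(1), there is a finite set $S_C$ of primes outside which $M$ and $[C_{b_0}]$ are unramified, all primes are good for $\widetilde B$, and $z_b$ ramifies exactly where $[C_b]$ does, for every $b$.

For $\Sigma\subseteq D$, let $M_\Sigma\subseteq M$ be generated by the inertia groups at the points of $\Sigma$. The $r$ inertia generators satisfy exactly one linear relation, which involves all of them. So $|M_\Sigma|=\ell^{|\Sigma|}$ for $\Sigma\neq D$, and $|M_D|=\ell^{r-1}$.

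A \emph{descendant} of $C\to B$ is its normalized pullback $C^*\to B^*$, where $\Sigma$ is small and $B^*\to B$ is the twist of $\widetilde B/M_\Sigma$ by a class in $H^1(k,M/M_\Sigma)$ unramified outside $S_C$. There are finitely many descendants. A cover with $\SP(C)=\emptyset$ has none, by convention.

\begin{lemma}\label{lem:desc}
Given a finite list of hyperbolic $A$-covers, there are infinitely many $a\in H^1(k,A)$ with this property: if $a\in\SP(C)$ for a cover $C$ of the list, then $a\in\SP(C^*)$ for a descendant $C^*$ of $C$.
\end{lemma}

\begin{proof}
Discard the covers with $\SP(C)=\emptyset$. Choose $K$ as above such that, for each cover, $M$ and the ramification points of $\widetilde B$ are $K$-rational. Let $S$ be a finite set containing the sets $S_C$, the places dividing $\ell\infty$, and the primes ramified in $K$. Call $\pi\in K^\times$ \emph{adapted} if it is an $\ell$-th power at all places above $S$, and generates a prime ideal lying over a prime $v\notin S$ that splits completely in $K$.

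Fix $\rho\in A'\setminus\{0\}$. For adapted $\pi_1,\dots,\pi_n$ lying over distinct primes $v_1,\dots,v_n$, set
\[
a=[\pi_1,\rho]+\dots+[\pi_n,\rho].
\]
This class is locally trivial at $S$, and ramifies exactly at the $v_i$.

\smallskip\noindent\emph{Step 1: residue conditions.}
Fix a cover of the list. For $x\in D$, let $\rho_x$ be the generator of $M'_{\{x\}}$ with $p(\rho_x)=\rho$. Then $\sigma\rho_x$ is a non-zero multiple of $\rho_{\sigma x}$. Identify $\mu_\ell$ with $\Ff_\ell$. Let $\chi_i$ be the $\Ff_\ell$-valued character of the completion $K_{\pi_i}^\times$ which kills $\pi_i$ and is the power residue symbol on units. Set
\[
\theta_{ij}=\sum_{\sigma\in\Delta}\chi_i(\sigma\pi_j)\,\sigma\in\Ff_\ell[\Delta].
\]

Suppose $a=[C_b]$. By Lemma \ref{lem:local}(1), the localization of $z_b$ at $\pi_i$ lies in $K_{\pi_i}^\times\otimes\rho_{x_i}$ for some $x_i\in D$. Applying $p$ shows that its valuation is $\rho_{x_i}$. So $z_b-\sum_j[\pi_j,\rho_{x_j}]$ is unramified outside $S$. By Artin reciprocity over $K$, such a class is locally trivial at every adapted prime. Applying $\chi_i$ and \eqref{eq:cor}, we get
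\[
({\rm E}_i)\qquad\qquad \sum_{j=1}^n\theta_{ij}\,\rho_{x_j}\in\Ff_\ell\,\rho_{x_i}\qquad(1\leq i\leq n).
\]
If all $x_i$ lie in one small set $\Sigma$, the image of $z_b$ in $H^1(k,M/M_\Sigma)$ is unramified outside $S_C$. Then $b$ lifts to the base of a descendant $C^*$, and $a\in\SP(C^*)$. It thus suffices to choose the $\pi_i$, with $n$ arbitrarily large, so that for each cover, every solution $(x_i)\in D^n$ of the system $({\rm E}_i)$ is contained in a small set.

\smallskip\noindent\emph{Step 2: a random choice.}
Given $\pi_1,\dots,\pi_{j-1}$, the existence of primes in ray classes provides an adapted $\pi_j$ with any prescribed values of $\theta_{1j},\dots,\theta_{j-1,j}$. Fix a rule for making this choice, and let the $\theta_{ij}$ with $i<j$ be independent and uniformly distributed. Call $(\theta_{ij})_{j>i}$ the $i$-th row. We use two facts.

First, $\pi_1,\dots,\pi_i$, and hence the $\theta_{ij}$ with $j\leq i$, depend only on the rows before the $i$-th. Second, for $i\neq j$, power reciprocity gives $\chi_j(\sigma\pi_i)=\omega(\sigma)\chi_i(\sigma^{-1}\pi_j)$, where $\omega$ is the cyclotomic character. So $\theta_{ji}$ is the image of $\theta_{ij}$ under a fixed bijection.

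\smallskip\noindent\emph{Step 3: counting solutions.}
Take $n=m^2$ with $m$ large. For $(x_i)\in D^n$, let $\Sigma_i$ be the union of the Galois orbits of the $x_j$ with $j>i$. Given the earlier rows, $\sum_{j>i}\theta_{ij}\rho_{x_j}$ is uniform on $M'_{\Sigma_i}$. So $(x_i)$ is a solution with probability at most $\prod_i\min(1,\ell/|M_{\Sigma_i}|)$.

Consider first the sequences for which $\Sigma_m$ is not small. There are at most $r$ indices with $x_i\notin\Sigma_i$. These indices and the corresponding points can be chosen in at most $(nr+1)^r$ ways, and they determine all the $\Sigma_i$. At any other index, summing over $x_i\in\Sigma_i$ gives a factor at most $\ell|\Sigma_i|/|M_{\Sigma_i}|$. This is $1$ if $\Sigma_i$ is small. Otherwise it is at most $3/4$; for $\Sigma_i=D$, this uses hyperbolicity. Hence these sequences contribute a total probability at most
\[
(nr+1)^r(3/4)^{m-r}.
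\]

Consider next the sequences for which $\Sigma=\Sigma_m$ is small, but $x_h\notin\Sigma$ for some $h\leq m$. As $|\Sigma|\leq r-2$, we have $\rho_{x_h}\notin M'_\Sigma$. For $i>m$, condition $({\rm E}_i)$ implies $\sum_{j\leq m}\theta_{ij}\rho_{x_j}\in M'_\Sigma$. These $n-m$ conditions involve only $\Sigma$ and $x_1,\dots,x_m$. By reciprocity they are independent, and each has probability at most $1/\ell$. Hence these sequences contribute at most $2^rr^m\ell^{m-n}$.

Both bounds tend to $0$ as $m\to\infty$. Since the list is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prime}]
If $B_j$ has genus at least $2$, then $\SP(C_j)$ is finite by Faltings' theorem. If $B_j$ has genus $0$, the cover is hyperbolic by the Riemann--Hurwitz formula. If $B_j$ has genus $1$, the cover is ramified, and $B_j(k)$ is covered by finitely many translates of $3B_j(k)$. Pulling back along the corresponding maps of degree $9$ gives hyperbolic covers. So we may assume all covers are hyperbolic.

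For a descendant, $B^*\to B$ has degree $d\geq\ell^{r-1-|\Sigma|}$. It is unramified over $\Sigma$, and has ramification index $\ell$ over $D\setminus\Sigma$. Therefore $B^*$ has genus at least $2$ if $(r-|\Sigma|)(1-1/\ell)>2$. By Abhyankar's lemma, $C^*\to B^*$ has $r^*=d|\Sigma|$ branch points. Thus $r^*\geq8$, $9$, $5$ for $\ell=2$, $\ell=3$, $\ell\geq5$ respectively. It follows that descendants are hyperbolic, and that descendants of descendants have a base of genus at least $2$.

Apply Lemma \ref{lem:desc} to the given covers together with their descendants. Any of the resulting classes which lies in some $\SP(C_j)$ comes from a rational point on one of finitely many curves of genus at least $2$. There are only finitely many such classes.
\end{proof}

\subsection{A bound for twists}

The next lemma is a variant of the method of Mazur and Rubin \cite{MR10,MR18}.

Let $q$ be a prime power, and let $\cA/k$ be an abelian variety with an automorphism $\sigma$ of order $q$ such that $1+\sigma+\dots+\sigma^{q-1}=0$. Set $\lambda=1-\sigma$ and $M=\ker\lambda\subseteq\cA[q]$. Let $S$ be a finite set of places containing those dividing $q\infty$ and those of bad reduction. Suppose we are given a perfect Galois-equivariant pairing $M\times M\to\mu_q$, and isotropic subgroups $\Lambda_v\subseteq H^1(k_v,M)$. Assume that $\Lambda_v$ contains the Kummer image of $\cA(k_v)$ for all $v$, and is the group of unramified classes for $v\notin S$. Let $\Sel\subseteq H^1(k,M)$ be the group defined by these local conditions.

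Let $\cQ$ be a non-empty finite set of primes outside $S$, of residue characteristic greater than $q[k:\Qq]+1$. Let $\loc:\Sel\to\bigoplus_{v\in\cQ}\Lambda_v$ be the localization map.

\begin{lemma}\label{lem:selmer}
Let $\chi:\Gamma_k\to\langle\sigma\rangle$ be locally trivial at $S$, totally ramified at $\cQ$, and unramified elsewhere. Set
\[
\cA_\chi=\{x\in\cA(\overline k):\gamma(x)=\chi(\gamma)x\text{ for all }\gamma\in\Gamma_k\}.
\]
Then the torsion of $\cA_\chi$ lies in $M$, and $|\cA_\chi/\lambda\cA_\chi|\leq|\ker\loc|\cdot|\coker\loc|$.
\end{lemma}

\begin{proof}
The group $\cA_\chi$ consists of the $k$-points of the twist of $\cA$ with Galois action $\gamma*x=\chi(\gamma)^{-1}\gamma(x)$. Twisting does not change $M$. Kummer theory embeds $\cA_\chi/\lambda\cA_\chi$ as a subgroup $H$ of $H^1(k,M)$, whose localization at each $v\notin\cQ$ lies in $\Lambda_v$.

Let $v\in\cQ$. A point fixed by the twisted action of $\Gamma_v^0$ has reduction killed by $\lambda$. If $x\in\cA_\chi$ is torsion, then $\lambda x$ is thus a torsion point in the kernel of reduction. It vanishes, by the bound on the residue characteristic.

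Next, suppose the class of $x=\lambda y$ is unramified at $v$. Then $y$ is fixed by the twisted action of $\Gamma_v^0$. After subtracting an element of $M$, we may assume $y$ reduces to $0$. For $\gamma\in\Gamma_v$, the element $\gamma*y-y$ of $M$ then reduces to $0$, so it is $0$. Hence the class is trivial at $v$.

So the kernel of $H\to\bigoplus_{v\in\cQ}H^1(k_v,M)/\Lambda_v$ lies in $\ker\loc$. By local duality, the target is dual to $\bigoplus_{v\in\cQ}\Lambda_v$. By global reciprocity, the image of $H$ annihilates $\loc(\Sel)$. It therefore has order at most $|\coker\loc|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rad}}

We construct an epimorphism that violates Lemma \ref{lem:basic}(1). By Hilbert's theorem, there is an epimorphism $\varphi_0:\Gamma_k\to G$. An abelian normal subgroup $A$ of $G$ is a $\Gamma_k$-module through $\varphi_0$. Each cocycle $a$ with values in $A$ gives a homomorphism $a\varphi_0:\gamma\mapsto a(\gamma)\varphi_0(\gamma)$, which is onto if its image contains $A$.

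Suppose first that $G$ has a normal subgroup $A\cong(\Zz/\ell\Zz)^d$ with $d\geq2$. Take a finite Galois extension $K/k$ which contains $\mu_\ell$, splits $\varphi_0$, and over which the ramification points of $X$ are rational. By \eqref{eq:cor} and weak approximation, $a$ can be prescribed at finitely many good primes $v$ split in $K$. Choose the groups $a(\Gamma_v)$ non-cyclic, and together generating $A$. Then $a\varphi_0$ is onto, and Lemma \ref{lem:local}(1) shows that no $\alpha\circ(a\varphi_0)$ is a specialization.

Otherwise, $G$ has a normal subgroup $A$ of prime order $\ell$. It is the only normal subgroup of that order, so it is characteristic. The map $a\varphi_0$ is onto as soon as $a$ ramifies at a prime where $\varphi_0$ does not. This excludes only finitely many classes.

\smallskip\noindent\emph{Case $g\geq2$.} For $\alpha\in\Aut(G)$, let $C_\alpha$ be the twist of $X$ with Galois action $\gamma*x=\gamma(x)\,\alpha(\varphi_0(\gamma))^{-1}$. Letting $A$ act through $\alpha$ gives an $A$-cover $C_\alpha\to C_\alpha/A$. If $\alpha\circ(a\varphi_0)=\varphi_x$, then $\gamma*x=x\,\alpha(a(\gamma))$, so the class of $a$ lies in $\SP(C_\alpha)$. Proposition \ref{prop:prime} gives infinitely many classes for which this fails for every $\alpha$.

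\smallskip\noindent\emph{Case $g=1$.} If $G$ contains a non-trivial translation, choose $A$ inside the normal subgroup of translations. Take $a$ ramified at a good prime where $\varphi_0$ is unramified. Then $A$ is an inertia group of each $\alpha\circ(a\varphi_0)$, but has no fixed point on $X$. We conclude by Lemma \ref{lem:local}(1).

Otherwise $G$ acts faithfully on the Jacobian. So $G=\mu_n\subset k$ with $n=2,3,4$ or $6$, and $G$ has $4,3,2$ or $1$ fixed points respectively. If none is rational, they form one Galois orbit or two orbits of size $2$, and some element of $\Gamma_k$ moves them all. Take a good prime with such a Frobenius. A Kummer character totally ramified at this prime then violates Lemma \ref{lem:local}(1).

So we may assume that $X$ is an elliptic curve $E$ and $G=\mu_n\subseteq\Aut(E)$. As $P$ is not elliptic, $n\neq2$. Let $n\in\{3,4\}$. We apply Lemma \ref{lem:selmer} to $\cA=E$ and a generator $\sigma$ of $G$. Here $M$ has order $\ell=3$ or $2$. The dual of $\lambda$ is $\lambda$ times a unit. So the Weil pairing makes $M$ self-dual, and we can take for $\Lambda_v$ the Kummer images.

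Let $k'=k(M)$, of degree at most $2$ and prime to $\ell$. Then $\Sel$ embeds into $\Hom(\Gamma_{k'},M)$. By Chebotarev's theorem, there are large primes $v_1,\dots,v_s$, split in $k'$, such that $\Sel\to\bigoplus_i\Lambda_{v_i}$ is bijective. If $k'\neq k$, add one prime inert in $k'$. Then add a last prime, so that the product of all these primes is $(d)$ with $d\equiv1$ modulo a sufficiently large modulus supported on $S$. If $k'\neq k$, the last prime is inert too. For the resulting set $\cQ$, the map $\loc$ is injective, with cokernel of order $|M^{\Gamma_k}|$.

Let $\chi$ be the Kummer character of $\sqrt[n]{d}$, or its inverse. If $E_\chi$ has rank $u$ over $\Zz[\sigma]$, then $|E_\chi/\lambda E_\chi|=\ell^u|M^{\Gamma_k}|$. Lemma \ref{lem:selmer} gives $u=0$ and $E_\chi\subseteq M$. All points of $M$ have non-trivial stabilizer, so neither character is a specialization.

Finally, let $n=6$. Fix a non-trivial quadratic character $\psi$, and apply the case $n=3$ to the twist of $E$ by $\psi$. Then neither $\psi\chi$ nor $(\psi\chi)^{-1}=\psi\chi^{-1}$ is a specialization. \qed

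\subsection{Proof of Theorem \ref{thm:ell}}

Here $X$ is an elliptic curve $E$ and $G=\{\pm1\}$. We need a quadratic extension $L'/L$ such that every point of $E(L')$ of trace zero is killed by $2$.

If $k=\Qq$, infinitely many quadratic twists of $E$ have rank $0$, by modularity and \cite{OS98}. For almost all twists, the torsion is killed by $2$, as in the proof of Lemma \ref{lem:selmer}. This settles the case $k=\Qq$.

In general, enlarge $k$ so that all endomorphisms of $E$ are defined over $k$ and $E(k)$ is infinite. Let $S$ contain the places dividing $2\infty$ and those of bad reduction, and be such that the ring $\mathcal O_S$ of $S$-integers is principal. Let $\mathcal T$ be the $2$-adic Tate module, and set
\[
\cV=\mathcal T\otimes\Qq,\qquad R=\operatorname{End}(E)\otimes\Qq_2,\qquad \mathcal S=\varprojlim_n\Sel_{2^n}(E/k),\qquad \cW=\mathcal S\otimes\Qq .
\]
Then $\cW$ is a non-zero finite-dimensional subspace of $H^1(k,\cV)$. Let $K_0=k(E[2^\infty])$. Let $K_1$ be generated over $k$ by all $2$-power roots of elements of $\mathcal O_S^\times$, and set $K_2=K_0K_1$.

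\begin{lemma}\label{lem:eval}
There are $\gamma_1,\dots,\gamma_s\in\Gamma_{K_1}$ such that evaluation of cocycles gives an isomorphism $\cW\to\bigoplus_i\cV/(\gamma_i-1)\cV$.
\end{lemma}

\begin{proof}
The image of $\Gamma_k$ is open in $\Aut_R(\cV)$ (see \cite{Ser68}), so it contains a scalar $c\neq1$. Hence $H^1(K_0/k,\cV)=0$. This element acts on $\Gal(K_2/K_0)$ as $c^2$, so there is no non-zero equivariant homomorphism $\Gal(K_2/K_0)\to\cV$. Thus $\cW$ embeds into $\Hom(\Gamma_{K_2},\cV)$.

Suppose $R=\Qq_2$. As $K_1/k$ is metabelian, the image of $\Gamma_{K_1}$ is open in ${\rm SL}_2(\Zz_2)$. Choose $\tau\in\Gamma_{K_1}$ acting as a non-trivial unipotent element. For $w\neq0$ in $\cW$, the set $w(\Gamma_{K_2})$ spans a non-zero subrepresentation, hence all of $\cV$. So $w(\gamma)\notin(\tau-1)\cV$ for some $\gamma\in\Gamma_{K_2}\tau$. The linear forms $w\mapsto w(\gamma)\bmod(\tau-1)\cV$ therefore span the dual of $\cW$, and we extract a basis.

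Suppose $E$ has complex multiplication, so that $\cV\cong R$. We claim that $\cW$ is free over $R$. This is clear unless $2$ splits as $\mathfrak l\,\overline{\mathfrak l}$ in the CM field. In that case, we may check it on an isogenous curve with maximal endomorphism ring. Let $\beta$ generate a power of $\mathfrak l$. By Cassels' formula \cite{Cas65}, the ratio $|\Sel_\beta|/|\Sel_{\overline\beta}|$ equals, up to a factor bounded independently of $\beta$,
\[
\prod_v\frac{|E(k_v)/\beta E(k_v)|}{|E(k_v)[\beta]|}=\prod_v\|\beta\|_v^{-1}=1 .
\]
So the two components of $\cW$ have the same dimension, as claimed.

Let $s$ be the rank of $\cW$. The evaluations at elements of $\Gamma_{K_2}$ form a subgroup of $\Hom_R(\cW,\cV)$ which spans it over $R$. Hence each component of the determinant of $s$ such evaluations is a non-zero polynomial function on the $s$-th power of this subgroup. The product of the (at most two) components is then non-zero at some $s$-tuple, which gives the $\gamma_i$.
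\end{proof}

The map $\mathcal S\to\bigoplus_i\mathcal T/(\gamma_i-1)\mathcal T$ has finite kernel and cokernel. For $q=2^n$, its reduction modulo $q$ thus has kernel and cokernel of order bounded independently of $n$. The same holds for $\mathcal S/q\mathcal S\to\Sel_q(E/k)$, as the $2$-primary part of the Tate--Shafarevich group is cofinitely generated.

Fix $n$. Choose distinct large primes $v_1,\dots,v_s$, with Frobenius elements equal to $\gamma_1,\dots,\gamma_s$ on a sufficiently large finite Galois extension of $k$. For $\cQ=\{v_1,\dots,v_s\}$ and $\Sel=\Sel_q(E/k)$, we get
\[
|\ker\loc|\cdot|\coker\loc|\leq c_0,
\]
with $c_0$ independent of $n$. Moreover, $v_i$ splits in $k(\mu_q)$ and all $S$-units are $q$-th powers at $v_i$. By class field theory, there is a character of order $q$ which is totally ramified at $v_i$, locally trivial at $S$, and unramified elsewhere. Let $\chi$ be the product of these characters. It cuts out a tower $k=k_0\subset k_1\subset\dots\subset k_n$ of quadratic extensions.

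Let $\cA$ be the kernel of the sum map $E^q\to E$, and let $\sigma$ be the cyclic shift. Then $M$ is the diagonal copy of $E[q]$. If $\lambda y\in\cA(k_v)$, then $qy\in\cA(k_v)$. So the Kummer class of $\lambda y$, read in the first coordinate, is the Kummer class of a point of $E(k_v)$. Hence Lemma \ref{lem:selmer} applies with the local conditions defining $\Sel_q(E/k)$, and $|\cA_\chi/\lambda\cA_\chi|\leq c_0$.

The first coordinate identifies $\cA_\chi$ with the group of points of $E(k_n)$ of trace zero over $k$. For $1\leq i\leq n$, the subgroup $H_i$ killed by $1+\sigma^{2^{i-1}}$ consists of the points of $E(k_i)$ of trace zero over $k_{i-1}$. Each infinite $H_i$ contributes a factor at least $2$ to $\det(1-\sigma\mid\cA_\chi\otimes\Qq)$, and this determinant is at most $c_0$. Taking $2^n>c_0$, some $H_i$ is finite. By Lemma \ref{lem:selmer}, it is fixed by $\sigma$, hence killed by $2$. So $L=k_{i-1}$ works. \qed

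\section{Groups with no solvable normal subgroup}\label{sec:ss}

\subsection{Main results}

\begin{theorem}\label{thm:ss}
Assume $G$ has no non-trivial solvable normal subgroup. There is a number field $k'_G$ such that no regular polynomial of group $G$ over a number field $k\supseteq k'_G$ is $k$-parametric.
\end{theorem}

For $G=A_5$, this holds over every number field by \cite[Corollary 7.3]{KLN19}. For the other groups, we use the following notion.

\begin{definition}
Let $\Omega$ be a set of cyclic subgroups of $G$, stable under conjugation. Call $\Omega$ \emph{admissible} if

(i) $\langle\Omega\rangle=G$, or

(ii) $\Omega$ is closed under taking subgroups, and $G/\langle\Omega\rangle$ is cyclic.

\noindent For a cyclic subgroup $I$, let $e(I)$ be the index in $I$ of the subgroup generated by the members of $\Omega$ contained in $I$. The \emph{signature} of $\Omega$ is the list of the numbers $e(I)>1$, where $I$ runs over representatives of the conjugacy classes of maximal cyclic subgroups of $G$. Call $\Omega$ \emph{hyperbolic} if $\sum_I(1-1/e(I))>2$.
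\end{definition}

A non-hyperbolic signature has at most two entries, or is one of
\[
(2,2,m),\ (2,3,3),\ (2,3,4),\ (2,3,5),\ (2,3,6),\ (2,4,4),\ (3,3,3),\ (2,2,2,2).
\]

\begin{proposition}\label{prop:group}
If $G\not\cong A_5$ has no non-trivial solvable normal subgroup, then $G$ has a hyperbolic admissible set.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:ss}}\label{ssec:covers}

Let $G\not\cong A_5$, and let $\Omega$ be as in Proposition \ref{prop:group}. Apply Riemann's existence theorem to generating tuples of the form $(h_1,h_1^{-1},\dots,h_s,h_s^{-1})$. We obtain two $G$-covers of $\Pp^1$ over $\overline\Qq$, with branch points in $\Zz\cup\{\infty\}$:

\noindent - a cover $C_0$ of which every non-trivial cyclic subgroup is an inertia group;

\noindent - a cover $C_\Omega$ whose inertia groups lie in $\Omega$, except possibly at $0$ and $\infty$ in case (ii).

\noindent Let $k'_G$ be a field of definition of both, and let $k\supseteq k'_G$ be a number field.

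\begin{lemma}\label{lem:many}
There are a finite set $S$ of primes and infinitely many epimorphisms $\Gamma_k\to G$, with distinct kernels, whose inertia groups outside $S$ are trivial or lie in $\Omega$.
\end{lemma}

\begin{proof}
As $G$ is neither solvable nor $A_5$, the curve $C_\Omega$ has genus at least $2$. By Faltings' theorem, each kernel arises from finitely many points of $\Pp^1(k)$. So it suffices to find infinitely many suitable points $u\in k$.

In case (i), let $d=[k:\Qq]$, and consider the integers $u\in\mathcal O_k$ whose conjugates are bounded by a large $H$. An ideal $\mathfrak a$ has $O(H^d/{\rm N}\mathfrak a)$ non-zero elements with conjugates bounded by $2H$, uniformly in $\mathfrak a$. So the proportion of $u$ with $v(u-y)\geq2$, for some $v\notin S$ and some finite branch point $y\neq u$, is $O(\sum_{v\notin S}{\rm N}v^{-2})$. This is less than $1/2$ for $S$ large. The specialization at $u$ is onto outside a set of density zero \cite[\S3.4]{Ser92}. Lemma \ref{lem:local}(2) concludes.

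In case (ii), choose $u_0\in k^\times$ with surjective specialization. The pullback of $C_\Omega$ by $s\mapsto u_0s^{|G|}$ is connected, since its fibre at $s=1$ is. So infinitely many points $u=u_0s^{|G|}$, with $s\in k^\times$, give epimorphisms. Outside a fixed finite set of primes, they meet $0$ and $\infty$ with multiplicities divisible by $|G|$. Again, Lemma \ref{lem:local}(2) concludes.
\end{proof}

Suppose $P$ is regular and $k$-parametric. Let $I_1,\dots,I_\eta$ represent the classes of maximal cyclic subgroups of $G$. By Lemma \ref{lem:local}(2), weak approximation and Hilbert's theorem, $C_0$ has a surjective specialization in which every class occurs as an inertia group at a prime good for $X$. This property is stable under $\Aut(G)$. By Lemmas \ref{lem:basic}(1) and \ref{lem:local}(1), each $I_j$ fixes a point of $X$. By maximality, $I_j$ is an inertia group of $X$, at a branch point $t_j$. The $t_j$ are distinct.

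For some $\alpha\in\Aut(G)$, infinitely many of the epimorphisms $\varphi$ of Lemma \ref{lem:many} are such that $\alpha\circ\varphi$ is a specialization of $X$. They give infinitely many points $t\in\Pp^1(k)$. Replace $\Omega$ by $\alpha(\Omega)$, which has the same signature, and enlarge $S$. If such a $t$ meets $t_j$ with multiplicity $m$ at a prime outside $S$, then $I_j^m$ is trivial or lies in $\Omega$. Hence $e(I_j)$ divides $m$.

We now use the theorem of Darmon and Granville \cite{DG95}, in the form given in \cite{Dar97}. \emph{Let $K$ be a number field, $S$ a finite set of primes, and $t_j\in\Pp^1(K)$ distinct points, with integers $e_j\geq1$ such that $\sum_j(1-1/e_j)>2$. Then only finitely many $t\in\Pp^1(K)$ meet each $t_j$ with multiplicity divisible by $e_j$ at all primes outside $S$.} With $K=k(t_1,\dots,t_\eta)$ and $e_j=e(I_j)$, we get a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:group}}

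For a finite group $N$, let $\mo(N)$ be the set of element orders that are maximal under divisibility. We use the following consequences of the classification.

\begin{lemma}\label{lem:simple}
Let $N$ be a non-abelian finite simple group.

\noindent {\rm(1)} We have $|\mo(N)|\geq3$.

\noindent {\rm(2)} If $2\in\mo(N)$, then $N\cong{\rm SL}_2(2^f)$. In particular, $\Out(N)$ is then cyclic.

\noindent {\rm(3)} Some prime $p\geq5$ divides $|N|$ but not $|\Out(N)|$.

\noindent {\rm(4)} Every coset of $N$ in $\Aut(N)$ contains two elements of different orders.

\noindent {\rm(5)} If $|N|$ has no prime factor greater than $5$, then $N$ is $A_5$, $A_6$ or ${\rm PSU}_4(2)$.
\end{lemma}

\begin{proof}
Part (2) follows from \cite{BSW58}, part (4) from the lemma on automorphisms of simple groups in \cite{LM97}, and part (5) from the tables in \cite{Zav09}.

(1) This is clear if $|N|$ has three prime divisors, no two of which divide a common element order. The remaining groups are known from \cite{VV05}; see the case analysis in \cite{GM16}. They are $A_9$, $A_{10}$, $A_{12}$, $J_2$, ${\rm PSU}_4(2)$, ${\rm PSp}_6(2)$, ${\rm P}\Omega_8^+(2)$, ${}^3D_4(2)$, some groups ${\rm PSL}_3(q)$ and ${\rm PSU}_3(q)$ with $q$ odd, and ${\rm PSp}_4(q)$ with $q\geq4$. For the first eight, see \cite{Atlas}. For ${\rm PSL}_3(q)$ and ${\rm PSU}_3(q)$, the set $\mo(N)$ contains $(q^2\pm q+1)/d$ and $(q^2-1)/d$, with $d=\gcd(3,q\mp1)$. For ${\rm PSp}_4(q)$, it contains both numbers $(q^2\pm1)/\gcd(2,q-1)$. In each case, a third member is divisible by the characteristic.

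(3) If $|\Out(N)|$ has no prime factor $\geq5$, use Burnside's $p^aq^b$ theorem. Otherwise, $N$ is of Lie type over a field with $s^f$ elements, $s$ prime. Each prime factor $\geq5$ of $|\Out(N)|$ divides $f$, or divides $n$ when $N$ is ${\rm PSL}_n$ or ${\rm PSU}_n$. Let $m$ be the largest index of a cyclotomic factor in the order formula of $N$; in the last two cases, $m\geq n$. Then $fm\geq5$ and $s^{fm}\neq2^6$. By Zsigmondy's theorem, $s^{fm}-1$ has a primitive prime divisor $p$. It satisfies $p>fm$, so it has the required properties.
\end{proof}

Below, a \emph{class} is a conjugacy class of maximal cyclic subgroups of $G$, and $\eta$ is the number of classes. If $N$ is normal in $G$, each member of $\mo(N)$ equals $|I\cap N|$ for some maximal cyclic subgroup $I$.

\smallskip\noindent\emph{Step 1: $G$ has a normal subgroup $N^n$, with $N$ simple and $n\geq2$.}
For each multiset of $n$ members of $\mo(N)$, choose an element of $N^n$ whose coordinates have these orders, and a maximal cyclic subgroup $I$ containing it. The generators of $I\cap N^n$ have the same multiset of coordinate orders, and this multiset is invariant under conjugation. By Lemma \ref{lem:simple}(1), we get at least six classes, of which at least five have order greater than $2$.

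Let $w$ be the least number of classes that together generate $G$, and let $\Omega$ be the union of $w$ such classes. Its signature consists of the orders of the other $\eta-w$ classes. So $\Omega$ is hyperbolic if $w\leq2$.

Let $w\geq3$. Normal generation can be tested modulo the intersection of the maximal normal subgroups. That quotient is a product of simple groups, so $G$ has a quotient $(\Zz/p\Zz)^w$. Hence $\eta\geq2^w-1$. The signature then has at least five entries, or $w=3$ and it has four entries, not all equal to $2$. Again $\Omega$ is hyperbolic.

\smallskip\noindent\emph{Step 2: reduction to almost simple groups.}
Suppose a quotient of $G$ has a hyperbolic admissible set. The cyclic subgroups of $G$ whose image is trivial or in this set form an admissible set. Each maximal cyclic subgroup $\overline I$ of the quotient is the image of a maximal cyclic subgroup $I$ of $G$, and $e(\overline I)$ divides $e(I)$. So this set is hyperbolic too.

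By Step 1, we may assume that the minimal normal subgroups $N$ of $G$ are simple and pairwise non-isomorphic. If $G/C_G(N)\cong A_5$ for all of them, there is only one, and $G\cong A_5$. So, after passing to a quotient, we may assume $N\subseteq G\subseteq\Aut(N)$ and $G\not\cong A_5$. Set $\overline G=G/N$.

\smallskip\noindent\emph{Step 3: $\overline G$ is cyclic.}
For a prime $\ell$ dividing $|N|$, let $\Omega$ consist of the subgroups of $N$ of order $1$ or $\ell$. It is admissible of type (ii), and $e(I)=|I|/\gcd(\ell,|I\cap N|)$.

Suppose $N={\rm SL}_2(q)$ with $q=2^f$, so that $\mo(N)=\{2,q-1,q+1\}$. If $q=4$, then $G=S_5$, and $\ell=2$ gives $(2,5,6)$. If $q\geq8$, take $\ell=3$. We get three entries bounded below by $(2,3,7)$ if $q=8$, and by $(2,5,5)$ otherwise. All these are hyperbolic.

Otherwise $2\notin\mo(N)$, and we take $\ell=2$. The numbers $m/\gcd(m,2)$, for $m\in\mo(N)$, are distinct and greater than $1$. There are at least three of them, and one has a prime factor $\geq5$. They divide entries of the signature belonging to distinct classes. If $\Omega$ is not hyperbolic, both this list and the signature equal $(2,3,5)$. Then every maximal cyclic subgroup lies in $N$, so $G=N$. Moreover, $|N|$ has no prime factor greater than $5$, and $N$ has no element of order $9$. By Lemma \ref{lem:simple}(5), $G=A_6$. But the signature for $A_6$ is $(2,3,3,5)$, a contradiction.

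\smallskip\noindent\emph{Step 4: $\overline G$ is not cyclic.}
Suppose no admissible set is hyperbolic. We have $2\notin\mo(N)$. Let $p$ be as in Lemma \ref{lem:simple}(3). All sets $\Omega$ used below consist of groups of order prime to $p$, so some entry of the signature is divisible by $p$. Hence:

\smallskip
\noindent $(*)$ \emph{The signature has at most three entries. If it has three, and one of them is composite, then that entry is divisible by $p$ and the other two equal $2$.}
\smallskip

Let $Z_1,\dots,Z_h$ represent the conjugacy classes of maximal cyclic subgroups of $\overline G$. A finite group is not covered by the conjugates of a proper subgroup, so $h\geq2$. Among the cyclic subgroups of $G$ with image $Z_i$, let $J_i$ have least order and $I_i$ greatest order. Then $I_i$ is maximal cyclic, and $p$ does not divide $|J_i|$. By Lemma \ref{lem:simple}(4), $|J_i|<|I_i|$. In particular, $|I_i|$ is a proper multiple of $|Z_i|$, so it is composite.

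Let $H_i\subseteq\overline G$ be generated by the conjugates of the $Z_j$ with $j\neq i$. For $i\neq j$ we have $\overline G=H_i\cup H_j$, so at most one $H_i$ is proper. We may assume $H_i=\overline G$ for $i\geq2$.

If $H_i=\overline G$, let $\Omega_i$ consist of the conjugates of the $J_j$ with $j\neq i$. It generates $G$, since every non-trivial normal subgroup contains $N$. A cyclic group $I$ containing a conjugate of $J_j$ has image conjugate to $Z_j$. So, for $\Omega_i$, we have $e(I)=|I|/|J_j|$ if $I$ contains a conjugate of some $J_j$ with $j\neq i$, and $e(I)=|I|$ otherwise. Thus $I_1,\dots,I_h$ all contribute to the signature, and $e(I_i)=|I_i|$ is composite. By $(*)$, $h\leq3$.

If $h=3$, then $(*)$ for $\Omega_3$ gives $|I_2|=2|J_2|$, while $(*)$ for $\Omega_2$ shows that $p$ divides $|I_2|$. This is impossible, so $h=2$.

Suppose a third class $I$ contributes to the signature of $\Omega_2$. By $(*)$, $e(I_1)=e(I)=2$. Then $I_1$ contains a conjugate of $J_1$ with index $2$. So $J_1$ is not maximal, every class contributes, and $\eta=3$. Hence $|I_1\cap N|$, $|I_2\cap N|$, $|I\cap N|$ are three distinct members of $\mo(N)$. In particular $|I|\neq2$, so $I$ also contains a conjugate of $J_1$ with index $2$. This gives $|I\cap N|=|I_1\cap N|$, a contradiction.

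As $\eta\geq3$, the classes are therefore exactly those of $J_1$, $I_1$ and $I_2$, and
\[
\mo(N)=\{|J_1\cap N|,\ |I_1\cap N|,\ |I_2\cap N|\}.
\]
It follows that $J_2$ is conjugate to a proper subgroup of $I_2$. If $H_1=\overline G$, the same argument with the indices exchanged would make $J_2$ maximal. So $H_1\neq\overline G$. The quotient $\overline G/H_1$ is covered by the conjugates of the image of $Z_1$, so it equals this image.

Let $\Omega$ consist of all subgroups of conjugates of $J_2$. It is admissible of type (ii), and $e(I_2)=|I_2|/|J_2|>1$. Let $I$ be $J_1$ or $I_1$, and let $I'$ be generated by the members of $\Omega$ in $I$. The image of $I'$ lies in $H_1$, so it is a proper subgroup of $Z_1$. Each Sylow subgroup of $I'$ is conjugate into $J_2$. So $|I'\cap N|$ divides $|I_2\cap N|$, and $I'\cap N\neq I\cap N$. Hence $e(I)$ is composite. The signature has three entries, two of which are composite, contradicting $(*)$. \qed

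\section{Proofs of the results of the introduction}

\subsection{The field $k_G$}\label{ssec:kG}

For any $G$, let $C_0$ be the cover defined in \S\ref{ssec:covers}. If $G$ is cyclic, let $C_1$ be the cover $y^{|G|}=U$.

By the theorems of de Franchis and Severi, $C_0$ dominates only finitely many curves of genus at least $2$ over any algebraically closed field of characteristic zero. These curves and their automorphisms are defined over $\overline\Qq$. Among them, with all possible actions of $G$, let $X_2,\dots,X_s$ be the $G$-covers of a line. By \cite[Theorem 3.1(1)]{DKLN}, for each $j\geq2$ there is a $G$-cover $C_j\to\Pp^1$ over $\overline\Qq$ with no non-constant map $C_j\to X_j$ that is equivariant up to an automorphism of $G$. By specialization, no such map exists over a larger field either.

Let $k_G$ be a number field over which all the $G$-covers $C_j$ are defined, and which contains $k'_G$ when Theorem \ref{thm:ss} applies.

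\subsection{Number fields}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be $k$-parametric. In case (a), specializing $C_0$ gives two linearly disjoint extensions of group $G$. In case (b), so does Shafarevich's theorem for $G\times G$. By Lemma \ref{lem:basic}(2), $P$ is regular in all cases. The group $G$ has a non-trivial solvable normal subgroup; in case (a), this follows from Theorem \ref{thm:ss}. Theorem \ref{thm:rad} gives $g=0$, and Proposition \ref{prop:zero} shows that $P$ is generic.
\end{proof}

Corollary \ref{cor:Q} follows from Theorems \ref{thm:main} and \ref{thm:ell}, together with the list of generic polynomials over $\Qq$ in \cite[Corollary 1.3]{DKLN}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $P$ be non-generic. If $P$ is elliptic, use Theorem \ref{thm:ell}. If $P$ is not elliptic and $G$ is solvable, take $L=k$. If $G$ is not solvable, take $L=kk_G$. Were $P$ $L$-parametric, it would be regular by Lemma \ref{lem:basic}(2), hence of group $G$ over $L(T)$. By Theorem \ref{thm:main}, it would be generic over $L$. But (Gen) forces $G$ to be cyclic or dihedral.
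\end{proof}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
(1) Let $P$ be $k(U)$-parametric. There is a $G$-cover of $\Pp^1$ over $k$, by \cite{Pop96} or by the choice of $k_G$. Translating $U$ gives linearly disjoint extensions, so $P$ is regular. We claim that $g=0$. For $k$ ample, this is \cite[Theorem 3.1(1)]{DKLN}.

Let $k\supseteq k_G$. By Lemma \ref{lem:basic}(1), each $C_j$ has a non-constant map to $X$, equivariant up to an automorphism of $G$. If $g\geq2$, the map from $C_0$ shows that $X$ is some $X_j$ over $\overline k$, contrary to the choice of $C_j$. If $g=1$, the map from $C_0$ shows that every element of $G$ has a fixed point on $X$. So $G$ contains no non-trivial translation, and is cyclic. But $C_1$ has genus $0$ and cannot dominate $X$. This proves the claim.

If $k$ has a finite extension of even degree, Proposition \ref{prop:zero} shows that $P$ is generic. Suppose it has none, and conversely let $P$ be regular with $g=0$. The twist of $X$ by an epimorphism $\varphi:\Gamma_{k(U)}\to G$ is a conic. By Tsen's theorem, it has a point over $k'(U)$ for some finite extension $k'/k$. The degree of $k'/k$ is odd, so the conic has infinitely many $k(U)$-points. Almost all of them lie over a value $t$ with $P(t,Y)$ separable, and the splitting field of $P(t,Y)$ is then the field cut out by $\varphi$.

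(2) The field $k((V))$ is ample and has a quadratic extension. Condition (Gen) holds over $k$ if and only if it holds over $k((V))$. Apply (1) over $k((V))$.

(3) In the same way, apply (1) over $k(V)$, which contains $k_G$.
\end{proof}

\begin{remark}
The transcendence degree in (3) is optimal. If $k$ is algebraically closed and $L/k$ has transcendence degree at most $1$, all conics over $L$ have points. So every polynomial with $g=0$ is $L$-parametric, including the non-generic ones.
\end{remark}

\section{On the field $k_G$}\label{sec:kG}

We expect Theorem \ref{thm:main} to hold with $k_G=\Qq$. The two remarks below show that what is missing is information on the inverse Galois problem.

\begin{remark}
Suppose that, for primes $v$ outside a finite set, any finitely many homomorphisms $\Gamma_v\to G$ are, up to conjugacy, restrictions of an epimorphism $\Gamma_k\to G$. This is predicted for all $G$ and $k$ by Colliot-Th\'el\`ene's conjecture on unirational varieties (see \cite[\S3.5]{Ser92}). Then conditions (a)--(c) can be dropped. Indeed, $k$ then has linearly disjoint extensions of group $G$, so a $k$-parametric polynomial is regular. If (c) fails, then $G$ contains a Klein four-group, by the theorems of Burnside and Brauer--Suzuki. Lemma \ref{lem:local}(1) then gives a contradiction, as in \cite{KLN19}.
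\end{remark}

\begin{remark}
Suppose a non-abelian simple group $N$ is the group of exactly $n$ Galois extensions of $\Qq$, with $1\leq n<\infty$. Their compositum is then the only Galois extension of $\Qq$ of group $N^n$. A polynomial in $\Qq[Y]$ with this splitting field is $\Qq$-parametric and not generic. So Theorem \ref{thm:main} with $k_G=\Qq$ for all $G$ would imply that every simple group which occurs once over $\Qq$ occurs infinitely often.
\end{remark}

\end{document}
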